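# Noncooperative self-assembly either stops or repeats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloveichik and Winfree showed that cooperative tile assembly can run any program to build a shape. Whether noncooperative (temperature 1) assembly in the plane can compute has been open since 2000. The answer is known to be negative for directed systems, which have a single terminal assembly. We treat arbitrary, non-directed systems and prove two dichotomies.

1. A system whose growth is bounded in at least one of the four directions has a finite terminal assembly or produces an ultimately periodic infinite path.
2. In the whole plane, a tile set with no periodic path has a finite terminal assembly from every seed.

Consequently, halting computations cannot be simulated without error at temperature 1, either by seeded assembly in a half-plane or by two-handed assembly in the whole plane. In both settings the size of an assembled shape is bounded by a computable function of the number of tile types.

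## 1. Introduction

At temperature 2, the number of tile types needed to assemble some scaling of a shape is governed by the shape's Kolmogorov complexity, and is uncomputable [14]. The construction relies on cooperation: a tile can wait for two neighbours before it attaches. At temperature 1, one matching side suffices. Whether cooperation is needed for computation is a question that goes back to Rothemund and Winfree [13].

### Previous results

**Restricted systems.** Lower bounds are known for fully connected assemblies [13] and for assemblies without mismatches [6]. Doty, Patitz and Summers [4] showed that directed systems cannot compute, assuming a pumping conjecture. Meunier and Regnault [10] proved this unconditionally, and left the power of non-directed systems open. Ivanov and Regnault [5] bounded the diameter of a finite directed assembly linearly in the number of tile types.

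**Non-directed systems: limitations.** Meunier and Woods [12] ruled out intrinsic universality. They also ruled out simulating a Turing machine inside a prescribed long rectangle with the answer in its last column. They left other forms of computation open. Meunier, Regnault and Woods [11] proved that every sufficiently long path can be pumped or blocked. This does not bound any terminal assembly, because the path that does the blocking may itself go on growing.

**Non-directed systems: constructions.** With $n$ tile types one can force every terminal assembly to be finite and of width $\Omega(n\log n)$ [9]. Turing machines can be simulated with a small probability of error, and without error in three dimensions [3]. The existence of an infinite path is undecidable [1], so some tile sets have infinite paths but no periodic ones.

Meunier [7] asked how large the terminal assemblies of an $n$-tile system can be forced to be. To my knowledge no computable bound was known, even for growth in a quadrant.

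### New results

A *path* is a sequence of tiles on distinct cells, each binding to the next. An infinite path is *(ultimately) periodic* if its sequence of steps and tile types is. A system *produces* a path if the path can be grown from a finite producible assembly. A system is *confined* if all its producible assemblies lie in one axis-parallel half-plane.

All systems below have temperature 1 and a finite seed. Mismatches, blocking and competition between tile types are allowed.

**Theorem 1.** Every confined system has a finite terminal assembly or produces an ultimately periodic path.

**Theorem 2.** If a tile set admits no periodic path, then from every seed it has a finite terminal assembly. No confinement is assumed.

Both alternatives have finite certificates, and this gives the consequences proved in Section 7.

- **Size.** There is a computable bound on the smallest terminal assembly of a confined system whose terminal assemblies are all finite.
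- **Computation.** Halting computations cannot be simulated without error by confined systems, or by two-handed systems in the whole plane. At temperature 2, the standard simulation is confined.
- **Shapes.** In the two-handed model, and in the seeded model with the seed on a side of the bounding box, scale-free tile complexity at temperature 1 is computable. It can be exponentially larger than Kolmogorov complexity. Thus both the main theorem of [14] and its uncomputability corollary fail in these settings.

**What is not proved.** One case of the seeded dichotomy remains open. A counterexample would have to grow unboundedly in all four directions, and its tile set would have periodic paths, none of them producible. Our bounds are computable but not explicit, so they do not settle the conjecture that an $N\times N$ square needs $2N-1$ tile types.

### Method

We choose the order of growth. A branch that curls left and runs into an earlier tile fences in everything on its left. Fences can block one another, so we select a consistent family of them by a recursion from right to left. If the resulting tree is finite, growth can be stopped. If it is infinite, we consider its rightmost infinite branch and show that it has the same future after two different edges.

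Edges visible from the south, right-priority paths and enclosing branches come from [11, 12]. Section 5.1 is a standard window argument in the style of [8]. The recursion in Section 3 and the exchange argument in Section 5.3 are the new ingredients. The proofs use no earlier result about tile assembly.

## 2. Conventions

Cells are the points of $\mathbb Z^2$, and edges are the unit segments between adjacent cells. A tile may attach at an empty cell if it binds to at least one neighbour. The seed has a connected domain. Every producible assembly extends to a terminal one, which may be infinite.

For each tile type $\tau$ and each direction $\delta$ in which some type can bind to $\tau$, fix one such type, $\operatorname{next}(\tau,\delta)$. A side of a placed tile is *open* if it faces an empty cell and $\operatorname{next}$ is defined there. An assembly is terminal exactly when it has no open side. When we attach a tile at an open side, we use the type given by $\operatorname{next}$ and call the old tile its parent.

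We use the Jordan curve theorem for polygonal curves, mostly in the following form. If a curve leaves an oriented simple polygon on its right and goes to infinity without meeting it again, then the polygon is counterclockwise, so its inside is on its left.

## 3. Growth from one open side

Let $\Lambda$ be the set of cells in negative columns. Let $B$ be a finite connected set of cells outside $\Lambda$ that meets column $0$, and put $W=\Lambda\cup B$. Fix a *port*: a cell $p_0\in B$, an adjacent cell $p_1\notin W$, and a tile type $\tau_1$ that can attach at $p_1$ to the tile at $p_0$.

We grow from the port inside an ambient assembly with finite connected domain $J$, in one of two situations.

- **Plain case:** $J=B$.
- **Boundary case:** $B=\{p_0\}$, the cell $p_1$ is directly south of $p_0$, and $J$ is any finite connected set that contains $p_0$ and is disjoint from $\Lambda\cup\{p_1\}$.

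**Proposition 3.** At least one of the following holds.

**(a)** Some ultimately periodic path starts with $\tau_1$ at $p_1$ and avoids $W$.

**(b)** There is a constant $C$, independent of $J$, with the following property. The ambient assembly can be extended by finitely many tiles outside $\Lambda$, namely $\tau_1$ at $p_1$ and descendants of it, so that every open side of a new tile faces $\Lambda$. Each new tile in column $0$ has at most $C$ new ancestors.

The proof occupies Sections 3–5. The objects defined in this section do not depend on $J$.

### Walks

Fix a *stem*: a simple grid path $p_{-r},\dots,p_0$ whose first cell is in column $-1$ and whose other cells are in $B$. The *west ray* is the horizontal ray going west from $p_{-r}$.

A *walk* is a sequence of successively adjacent cells
$$P=(p_{-r},\dots,p_0,p_1,\dots,p_m),\qquad m\ge1,$$
that begins with the stem and the port and satisfies two conditions:

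- for $1\le i<m$, we have $p_{i+1}\ne p_{i-1}$, and $\tau_{i+1}=\operatorname{next}(\tau_i,p_{i+1}-p_i)$ is defined;
- the cells $p_1,\dots,p_{m-1}$ are distinct and lie outside $W$.

The edge $p_{i-1}p_i$ has *index* $i$. We write $P[t]$ for the prefix ending at $p_t$.

Walks form a tree whose root is the walk with $m=1$. The children of a walk are ordered: left turn, straight, right turn. One walk is *to the right of* another if neither is a prefix of the other and it takes the step further to the right where they first differ.

A walk is *free* if $p_m\notin W\cup\{p_1,\dots,p_{m-1}\}$. Otherwise it is *blocked* and has no children. A blocked walk has a *hit index* $s$ and a *loop*, as follows.

- If $p_m=p_i$ with $1\le i<m$, then $s=i$ and the loop is $p_s,\dots,p_m$.
- If $p_m\in W$, then $s=0$. A loop is $p_0,\dots,p_m$ followed by any simple grid path in $W$ back to $p_0$.

A blocked walk is *left-closing* if it has a counterclockwise loop. We fix one such loop for each left-closing walk.

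### Marks

For $i\ge0$, let $\ell_i$ be the vertical line between columns $i-1$ and $i$. The *marks* of a walk, including its stem, are the edges $e_0,e_1,\dots$ defined as follows. The mark $e_0$ is the lowest edge crossing $\ell_0$. The mark $e_{i+1}$ is the lowest edge crossing $\ell_{i+1}$ among those that come after $e_i$. The sequence stops when no such edge exists.

Let $M_s(P)$ be the set of marks of $P$ with index at most $s$. Then
$$M_s(P[t'])\subseteq M_s(P[t])\qquad\text{for }s\le t\le t'. \tag{1}$$
Indeed, if the mark $e_i$ of $P[t']$ lies in $P[t]$, then so do $e_0,\dots,e_{i-1}$. By induction, all of them are marks of $P[t]$.

### Cuts

Let $P$ be left-closing, with hit index $s$ and last index $m$. We say that $P$ *cuts* a walk $Q$ if, for some $t$ with $s<t<m$:

- $Q$ is a child of $P[t]$ to the left of $P[t+1]$; and
- $M_s(P[t])=M_s(P)$.

The last cell of $Q$ is then inside or on the loop of $P$. By (1), if the second condition holds at $t$, it holds at every later index.

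**Lemma 4.** There is a prefix-closed set $\mathcal V$ of walks, containing the root, with these properties.

**(V1)** No member of $\mathcal V$ cuts a member of $\mathcal V$.

**(V2)** Suppose $Q\notin\mathcal V$ and the parent of $Q$ is in $\mathcal V$. If only finitely many members of $\mathcal V$ extend the right siblings of $Q$, then some member of $\mathcal V$ cuts $Q$.

*Proof.* For each $N$, list the walks with $m\le N$ in depth-first order, visiting right children first. A walk then comes after its parent and after every listed walk that cuts it. Put the root in $\mathcal V_N$. Put any other listed walk in $\mathcal V_N$ if its parent is in $\mathcal V_N$ and no member of $\mathcal V_N$ cuts it.

Pass to a subsequence of $N$ along which the membership of each walk stabilizes, and let $\mathcal V$ be the limit. It is prefix-closed and satisfies (V1).

Let $Q$ be as in (V2). For all large $N$ in the subsequence, some $P_N\in\mathcal V_N$ cuts $Q$, and $P_N$ extends a right sibling of $Q$. At some fixed depth, $\mathcal V$ has no walk extending these siblings. The same is then true of $\mathcal V_N$ for large $N$. So the walks $P_N$ have bounded length, and one of them recurs infinitely often. That walk belongs to $\mathcal V$. ∎

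## 4. If $\mathcal V$ is finite, growth can be stopped

Suppose $\mathcal V$ is finite. We prove Proposition 3(b).

**First pass.** Go through $\mathcal V$ in depth-first order, now visiting *left* children first. Place the root's tile. Thereafter place the last tile of a walk whenever its parent has been placed and its last cell is empty and outside $\Lambda$. We then call the walk *placed*.

**Lemma 5.** After the first pass, let $Q$ be a child of a placed walk, and suppose its last cell is empty and outside $\Lambda$. Then this cell is strictly inside a simple grid polygon of one of two kinds:

1. the loop of a member of $\mathcal V$, with every cell of the loop occupied or in $\Lambda$;
2. a polygon of occupied cells, which therefore avoids $\Lambda$.

*Proof.* We have $Q\notin\mathcal V$, since otherwise it would have been placed. By (V2), some $P\in\mathcal V$ cuts $Q$. Let $P[t]$ be the parent of $Q$.

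The walk $P$ is blocked, so it was not placed. Let $P'$ be its shortest unplaced prefix. This prefix is longer than $P[t]$. If $P'=P$, the loop of $P$ is a polygon of the first kind.

Otherwise $P'$ is free, and its last cell $h$ was already occupied when $P'$ was considered. There are two possibilities.

*The cell $h$ is in $J\setminus B$.* We are then in the boundary case. Follow $P'$ from $p_0$ to $h$, and return to $p_0$ by a simple path in $J$. This polygon avoids $\Lambda$ and runs south along column $0$ on the edge $p_0p_1$. Hence it is counterclockwise.

*The cell $h$ is the last cell of an earlier placed walk $R$.* Since $P'$ is free, $R$ is not a prefix of $P'$. So $R$ is to the left of $P'$. Let $P[t']$ be their longest common prefix. If $t'\ge t$, then $P$ cuts $R[t'+1]$, contrary to (V1). Thus $t'<t$.

Follow $P'$ from $p_{t'}$ to $h$, and return along $R$. This is a simple polygon. The edge of index $t'$ meets it at $p_{t'}$ on its right side. Following the common prefix backwards and then the west ray leads to infinity without meeting the polygon again. Hence this polygon is also counterclockwise.

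In both cases the polygon consists of occupied cells and contains the edges $t$ and $t+1$ of $P$. The walk $Q$ leaves it on the left and ends at an empty cell. That cell is therefore strictly inside. ∎

**Second pass.** Keep attaching tiles at open sides of new tiles, never entering $\Lambda$. Every tile added in this pass is at the last cell of a walk $Q$ as in Lemma 5, attached to its parent, or descends from such a tile. It cannot escape the corresponding polygon. So the second pass ends after finitely many steps, and all remaining open sides of new tiles face $\Lambda$.

It remains to find $C$. Let $K$ consist of all cells on the walks of $\mathcal V$, together with all cells inside the loops of its left-closing members. This set is finite and independent of $J$. A cell in column $0$ cannot be strictly inside a polygon that avoids $\Lambda$. Thus a new tile in column $0$ either comes from the first pass or descends from a walk $Q$ enclosed by a polygon of the first kind. In both cases all its new ancestors lie in $K$. Take $C=|K|$.

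## 5. If $\mathcal V$ is infinite, there is a periodic path

Suppose $\mathcal V$ is infinite. By König's lemma it has an infinite branch. Let $X=(p_i)$ be its rightmost infinite branch. Then $X$ is self-avoiding, it avoids $W$ from $p_1$ on, and
$$\text{each walk to the right of }X\text{ has finitely many extensions in }\mathcal V. \tag{2}$$
We prove Proposition 3(a).

### 5.1. The branch is bounded to the east

In this case $X$ lies in a vertical strip, so its height tends to $+\infty$ or to $-\infty$. The two cases are symmetric, and we take the first.

For each half-integer height above $B$ and $p_1$, record the edges of $X$ crossing that height, with their columns, their directions and the tile types at their ends. There are finitely many possible records, so two heights $h<h'$ have the same one.

Keep the tiles and directed edges of $X$ below $h'$. Above $h'$, stack translated copies of the slab between $h$ and $h'$. Because the records agree, each tile has exactly one outgoing edge and at most one incoming edge. Following the edges from $p_1$ therefore gives an infinite path that avoids $W$.

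Only finitely many tiles lie below $h$, so this path eventually stays in the periodic part. There it visits two copies of the same tile of the slab, and from then on it is periodic.

### 5.2. Gates

From now on, $X$ is unbounded to the east.

A *slit* is a simple polygonal curve that starts on $X$, does not meet $X$ again, never goes west of $\ell_0$, and ends in a downward ray. The west ray, the part of $X$ up to the start of the slit, and the slit together form a simple curve $\Gamma$ that separates the plane. Its right side is the south-west side, which is bounded to the east. The rest of $X$ avoids $\Gamma$, so
$$\text{the rest of }X\text{ lies on the left side of }\Gamma. \tag{3}$$

If $z$ is a finite word of steps, write $kz$ for $X[k]$ followed by $z$.

**Lemma 6.** There are infinitely many eastward edges of $X$ with index $k\ge2$, called *gates*, each with a slit $\gamma_k$ starting at its midpoint. The slits are translates of one another. Say that $z$ *avoids the slit* if the edges it adds to $X[k]$ miss $\gamma_k$. This does not depend on the gate. For every gate $k$ and every walk $kz$, the following hold.

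**(G1)** If $z$ avoids the slit, then the marks of $kz$ with index less than $k$ are those of $X[k]$. Its other marks, with indices measured from $k$, depend only on $z$.

**(G2)** If $z$ avoids the slit and $kz$ is blocked with hit index less than $k$, then $kz$ is left-closing.

**(G3)** Suppose $kz$ is blocked with hit index $s\ge k$. If $M_s(kz)=M_s(kz')$ for some prefix $z'$ of $z$ that avoids the slit, then $z$ avoids the slit.

*Proof.* The branch $X$ crosses every line $\ell_i$. Let $f_i$ be its lowest edge crossing $\ell_i$, if there is one. The edge $f_0$ exists, because $X$ crosses $\ell_0$ only once.

The downward ray from the midpoint of $f_i$ is a slit, so (3) shows that $f_i$ points east. Let $\rho_i$ be the open downward ray from the point of $f_i$ a quarter unit west of $\ell_i$. It misses $X$. If $f_{i+1}$ also exists, then $\rho_i$ lies on the right side of the curve $\Gamma$ belonging to $f_{i+1}$. By (3), $f_i$ comes before $f_{i+1}$.

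*Case I: every $f_i$ exists.* Take as gates the edges $f_i$ for all large $i$, with straight downward slits.

*Case II: $f_0,\dots,f_g$ exist, but $f_{g+1}$ does not.* Then $X$ visits arbitrarily low cells of column $g$. Choose a height $h$ below $B$, $p_1$ and all of $f_0,\dots,f_g$. Let $q$ be the first cell of $X$ in column $g$ at height at most $h$. It is entered from the north or from the east.

Going half a unit west from $q$ and then straight down gives a slit. By (3), $X$ leaves $q$ to the south or to the east. If it goes south, apply the same argument to the next cell. Since $X$ is unbounded to the east, it eventually steps east.

Take this eastward edge as a gate. Its tail is entered from the north and is lower than all earlier cells of $X$ in column $g$. Define its slit to go half a unit down from the midpoint, one unit west to $\ell_g$, and then straight down. This misses the rest of $X$, because $X$ neither uses the edge below the tail nor crosses $\ell_g$ that low. Lowering $h$ gives infinitely many gates.

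In both cases, let $\ell_{g+1}$ be the line crossed by the gate $k$. We have arranged that:

- $f_0,\dots,f_g$ come before the gate, in that order;
- the gate is lower than every earlier crossing of $\ell_{g+1}$;
- $\gamma_k$ leaves the gate on its right and misses every edge joining two cells of $W$.

*Proof of (G1).* Let $\Gamma$ be the curve defined by $\gamma_k$. If $z$ avoids the slit, it stays on the left side of $\Gamma$, except that its last cell may lie on $\Gamma$. The rays $\rho_0,\dots,\rho_g$ lie on the right side. So $z$ does not cross $\ell_i$ below $f_i$ for any $i\le g$, and the first marks of $kz$ are $f_0,\dots,f_g$. The next mark is the lowest crossing of $\ell_{g+1}$ among the gate and the edges of $z$. This mark and all later ones are determined by $z$.

*Proof of (G2).* The loop contains the gate. The slit leaves the loop on its right and goes to infinity without meeting it again.

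*Proof of (G3).* In Case I the gate is a mark of $kz'$, and hence of $kz$. So $z$ does not cross $\ell_{g+1}$ below the gate.

In Case II, $f_g$ is a mark of $kz'$, and hence of $kz$. So $z$ does not cross $\ell_g$ below $f_g$. The only other edges that meet the slit are incident with $p_{k-1}$. Using one of them would give a hit index less than $k$. ∎

### 5.3. The exchange argument

Choose two gates $a\ne b$ with $\tau_a=\tau_b$. Both edges point east, so the function $\operatorname{next}$ permits the same words of steps after each. Let $y_a$ and $y_b$ be the infinite words of steps that $X$ takes after them.

**Lemma 7.** We have $y_a=y_b$.

This lemma says that $X$ is ultimately periodic, so it completes the proof of Proposition 3.

*Proof.* Suppose not. Name the gates so that $y=y_b$ is to the right of $y_a$. We make no assumption about which gate comes first. We will show that $X[a]$ followed by $y$ is also a branch of $\mathcal V$. It lies to the right of $X$, which is a contradiction.

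Let $Z$ be the set of permitted finite words that avoid the slit and are either prefixes of $y$ or to the right of $y$. This set is prefix-closed and contains every prefix of $y$. For $z\in Z$ and $c\in\{a,b\}$, the sequence $cz$ is a prefix of $X$ or is to the right of $X$.

**Step 1: collisions with the part before the gate.** Let $c\in\{a,b\}$. We claim that there is no walk $cu\in\mathcal V$ with all of these properties:

- it is to the right of $X$;
- it is left-closing, with hit index $s<c$;
- $M_s(cu)=M_s(X[c])$.

Such a walk would leave $X$ at some index $t\ge c>s$. By (G1), $M_s(X[t])=M_s(X[c])$. So $cu$ would cut $X[t+1]$, contrary to (V1).

Combining this with (G1) and (G2) gives the following fact. If $z\in Z$ and $cz\in\mathcal V$ is blocked, then its hit index is at least $c$. Whether such a collision occurs depends only on $z$. Therefore
$$\text{if }z\in Z\text{ and }az,bz\in\mathcal V,\text{ then both are free or both are blocked.} \tag{4}$$

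**Step 2: a disagreement forces another one further right.** For a nonempty word $z$, let $z^-$ be $z$ without its last step. Call $z\in Z$ *discordant* if $az^-$ and $bz^-$ are both in $\mathcal V$, but exactly one of $az$ and $bz$ is.

Let $z$ be discordant. Write $\{c,d\}=\{a,b\}$, with $cz\in\mathcal V$ and $dz\notin\mathcal V$. By (4), $dz^-$ is free, so $dz$ is a walk. Its right siblings are to the right of $X$. By (2) and (V2), some $du\in\mathcal V$ cuts $dz$. Here $u$ extends a right sibling of $z$. If $s$ is the hit index of $du$, then
$$M_s(du)=M_s(dz^-).$$

If $s<d$, then (G1) gives $M_s(du)=M_s(X[d])$, contrary to Step 1. So $s\ge d$. By (G3), $u$ avoids the slit, and hence $u\in Z$.

Suppose that $cu\in\mathcal V$. Its loop is a translate of the loop of $du$, so it is left-closing, with hit index $s'=s-d+c$. By (G1), the displayed equality transfers to
$$M_{s'}(cu)=M_{s'}(cz^-).$$
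Thus $cu$ cuts $cz$, contrary to (V1).

We conclude that $du\in\mathcal V$ and $cu\notin\mathcal V$. Hence some prefix of $u$ is discordant. That prefix is longer than $z^-$, so it extends a right sibling of $z$.

**Step 3: there is no disagreement.** If a discordant word exists, Step 2 gives an infinite sequence $z_1,z_2,\dots$ of discordant words, each extending a right sibling of the previous one. They move strictly to the right, so they are distinct.

The word $z_2$ leaves $y$ to the right after some prefix $w$. Every later $z_i$ also leaves $y$ to the right immediately after $w$. Each walk $bz_i^-$ belongs to $\mathcal V$. For $i\ge2$, it either equals $bw$ or extends a child of $bw$ to the right of $X$. By (2), there are only finitely many such walks. This is a contradiction.

So no word is discordant. Both $X[a]$ and $X[b]$ are in $\mathcal V$, and induction on length gives
$$az\in\mathcal V\iff bz\in\mathcal V\qquad\text{for all }z\in Z.$$
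Taking $z$ to be the prefixes of $y$ gives the promised branch to the right of $X$. ∎

## 6. Proofs of the theorems

Proposition 3 applies equally to rotated and reflected tile sets.

### Proof of Theorem 1

Rotate the system so that its growth is bounded to the west. Choose a finite producible assembly that reaches the westernmost column reached by any producible assembly. Translate this column to $0$. No producible assembly then has an open side facing $\Lambda$.

The chosen assembly has finitely many open sides. Treat them one at a time. If a side is still open, apply the plain case of Proposition 3, with $B$ the domain of the current assembly.

Alternative (a) gives a producible ultimately periodic path. Alternative (b) closes the side with finitely many tiles and creates no new open side. If (b) applies every time, we end with a finite terminal assembly. ∎

### Proof of Theorem 2

There is no periodic path, so alternative (b) of Proposition 3 always holds. In the boundary case, its constant depends only on the tile type at $p_0$ and on the orientation. Let $C$ be the largest of these finitely many constants.

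First use the plain case, reflected so that $\Lambda$ is the half-plane east of the seed. Closing the seed's open sides in turn gives a finite assembly whose open sides all face east into the first column beyond the seed.

We continue in rounds. At the start of round $c$, the assembly is finite, it lies west of column $c$, and all its open sides face column $c$. If it has no open side, we are done. Otherwise do the following.

1. Attach a tile at each open side. Call these the *entry tiles* of round $c$.
2. Treat their north and south sides one at a time. If a side is still open, apply the boundary case of Proposition 3. Here $\Lambda$ is the half-plane east of column $c$, and $J$ is the domain of the entire current assembly. A reflection puts a south side in the required position, and a half-turn does so for a north side.

The assembly is still finite, and all its open sides now face column $c+1$. Each entry tile of round $c+1$ descends from an entry tile of round $c$ by a path of at most $L=C+2$ steps.

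Suppose the rounds never end. Each round has finitely many entry tiles, so König's lemma gives an infinite path through one entry tile of each round. It is a concatenation of pieces $w_1w_2\cdots$. Each piece has at most $L$ steps and a net displacement of exactly one column east. Recorded by their steps and tile types, the pieces form a word over a finite alphabet.

In any concatenation of such pieces, two pieces whose indices differ by more than $2L$ are disjoint. Choose $i<j$ such that the blocks of $2L+1$ pieces starting at $i$ and at $j$ agree. Put $u=w_i\cdots w_{j-1}$. Every block of $2L+1$ consecutive pieces of $uuu\cdots$ occurs in the original path. So $uuu\cdots$ is self-avoiding, and its consecutive tiles bind. It is a periodic path, which is a contradiction. ∎

## 7. Consequences

A finite terminal assembly can be certified by an assembly sequence. A producible ultimately periodic path can be certified by a finite assembly sequence, a prefix and a period. The period has nonzero displacement, so only finitely many repetitions need to be checked for collisions. A periodic path of a tile set is certified in the same way. All these certificates can therefore be searched for effectively.

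In the *two-handed* model there is no seed, and any two assemblies may join. At temperature 1, the finite producible assemblies, or *supertiles*, are exactly those whose bond graph is connected. If any supertile can attach to a given one, then so can a single tile. So a supertile is terminal exactly when it has no open side. A periodic path yields supertiles of unbounded size. Everything we say about this model also applies to the seedless model of [2], in which growth may start from any single tile.

**Corollary 8 (size bounds).** There are computable functions $F$ and $G$ with the following properties.

1. Suppose a system has at most $n$ tile types and at most $n$ seed tiles, and all its terminal assemblies are finite. Suppose also that, in at least one of the four directions, growth never extends more than $d$ cells beyond the seed. Then some terminal assembly has at most $F(n,d)$ tiles.
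2. Suppose a two-handed system has at most $n$ tile types and its supertiles have bounded size. Then each tile type occurs in a terminal supertile with at most $G(n)$ tiles.

*Proof.* Up to translation and renaming of glues, there are finitely many systems with the given bound $n$. For each system and each of the four directions, search in parallel for:

- a finite terminal assembly;
- a producible ultimately periodic path;
- a producible assembly extending more than $d$ cells beyond the seed in that direction.

By Theorem 1, one of the three searches succeeds. Let $F(n,d)$ be the largest size of a terminal assembly found. Under the hypotheses of part 1, only the first search can succeed in the bounded direction.

For part 2, take each tile set and each single-tile seed. Search for a finite terminal assembly or a periodic path of the tile set. Theorem 2 guarantees success, and $G(n)$ is defined in the same way. ∎

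Call an assembly *accepting* if it contains a designated tile type.

**Corollary 9 (no error-free simulation).** No algorithm converts each Turing machine $M$ into a confined temperature-1 system such that:

- if $M$ halts, every terminal assembly is finite and accepting;
- if $M$ does not halt, no finite terminal assembly is accepting.

The same holds for two-handed systems in the whole plane, where in the halting case we require the supertiles to have bounded size.

*Proof.* Search for the two certificates of Theorem 1, or of Theorem 2 in the two-handed case. If a periodic certificate is found, then $M$ does not halt. If a finite terminal assembly is found, then $M$ halts exactly when that assembly is accepting. This would decide the halting problem. ∎

Corollary 9 places no restriction on the encoding, the slowdown, the shape of the computation or the position of the answer.

Finally we return to the question of [14]. A system *assembles* a finite set of cells if its producible assemblies have bounded size and every terminal assembly occupies that set, up to translation. For a shape $\tilde S$, taken up to scale and translation as in [14], let $\kappa(\tilde S)$ be the least number of tile types that assemble some representative of $\tilde S$ at temperature 1. We use either the two-handed model, or the seeded model with one seed tile lying on a side of the bounding box.

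**Corollary 10 (scaled shapes).** In either model, only finitely many shapes have $\kappa\le n$, and they can be listed from $n$. Hence $\kappa$ is computable. For every $n$ there is a shape with Kolmogorov complexity at most $\log_2 n+O(1)$ and with $\kappa>n$.

*Proof.* Put $H(n)=\max\{F(n,0),G(n)\}$. By Corollary 8, every set assembled with at most $n$ tile types has at most $H(n)$ cells. Whether a given system assembles a given finite set can be decided by exhaustive search. This gives the list. Every shape appears in some list, since a spanning tree of it can be built with distinct glues. So $\kappa$ is computable.

The $1\times(H(n)+1)$ rectangle can be computed from $n$, so its Kolmogorov complexity is at most $\log_2 n+O(1)$. Every representative of its shape has more than $H(n)$ cells. Hence it has $\kappa>n$. ∎

Meunier and Woods [12] exhibited particular shapes that a given tile set cannot simulate at any scale. Corollary 10 bounds all shapes at once. At temperature 2, by contrast, $n$ tile types assemble shapes whose size exceeds every computable function of $n$ [14].
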